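\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[Mean curvature flow from a reaction diffusion model]{Motion by mean curvature for a reaction diffusion model up to the optimal reaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the sharp interface limit of a reaction diffusion model on the discrete torus of size $n$ in dimension $d\ge2$. Particles move by a gradient exclusion dynamics with speed change, accelerated by $n^2$, and are created and removed by a bistable Glauber dynamics, accelerated by $K$. We prove that the interface between the two stable densities follows the mean curvature flow for all times if $1\ll K\ll n$ when $d\geq3$, and if $1\ll K\ll n/\log n$ when $d=2$. For $d\ge3$, this can fail once $K$ is of order $n$. The proof rests on a localized form of Zhao's super-exponential Boltzmann--Gibbs principle.
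\end{abstract}

\maketitle

\section{Introduction}

Hydrodynamic limits describe large particle systems by partial differential equations. For a superposition of fast exchanges and spin flips, De Masi, Ferrari and Lebowitz \cite{DFL} obtained a reaction diffusion equation. If the reaction is bistable and balanced, and is multiplied by a large constant $K$, the solutions of this equation develop interfaces of width $K^{-1/2}$ which move by mean curvature. One may then let $K$ grow with the size $n$ of the system, and ask for which $K$ the curvature flow emerges directly from the particles.

Two groups of results are available. When the exchanges are those of simple exclusion, correlation functions and duality can be used. In this way Bonaventura \cite{Bon} and Katsoulakis and Souganidis \cite{KS} allowed $K$ to be a small power of $n$, in \cite{KS} also beyond the singularities of the flow. See \cite{HD} for further models. The second group uses relative entropy. It starts with Funaki and Tsunoda \cite{FT}, and covers zero-range dynamics \cite{EFHPS1}, gradient exclusion with speed change \cite{FMST} and non-gradient exclusion \cite{Fun}. These works treat smooth flows and need $K=O(\log n)$, because Gr\"onwall's inequality multiplies the errors by a factor exponential in $K$. To our knowledge, no power of $n$ has been reached for a model with speed change, and the admissible range of $K$ has not been determined even for simple exclusion.

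We answer this question for gradient exclusion with speed change and arbitrary local flip rates. Theorem \ref{thm main} gives motion by mean curvature for $1\ll K\ll n$ if $d\ge3$, and for $1\ll K\ll n/\log n$ if $d=2$. It holds for all times, allows deterministic initial configurations, and does not assume attractiveness. Theorem \ref{thm sharp} shows that for $d\geq3$ the condition $K\ll n$ cannot be relaxed to $K=O(n)$.

The idea comes from Zhao's work \cite{Zhao} on moderate deviations. He combined the Feynman--Kac formula with the main lemma of Jara and Menezes \cite{JM,GJMM}. On a torus of size $m$, and out of equilibrium, this makes a replacement error much larger than $1/m$ super-exponentially unlikely, up to a logarithm when $d=2$. In our problem the interface is $m=n/\sqrt K$ sites wide. On this scale the curvature is a perturbation of size $K^{-1/2}$, and $K^{-1/2}\gg 1/m$ means exactly $K\ll n$. We prove a local version of Zhao's estimate, which holds from every configuration (Lemma \ref{lem super}). It can therefore be used in all boxes of side $m$ and all time intervals of length $1/K$ at once. As a result, the density follows the hydrodynamic equation up to one correction of order $1/m$ per interval (Proposition \ref{prop approx}). These corrections are absorbed by barriers, and Gr\"onwall's inequality is never used on more than a few intervals.

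Several other ideas are borrowed. Weighted sums of local entropies go back to Fritz \cite{Fri} and Yau \cite{Yau}. The dyadic scheme in our main lemma is that of Gon\c calves and Jara \cite{GJ}, and $H^{-1}$ estimates for particle systems appear in \cite{CY}. Combining short time approximations with barriers is the strategy of \cite{KS}. Our barriers are adapted from \cite{Chen,EFHPS2}, and we pass through singularities by comparison with smooth flows, as in \cite{BS,Ilm}.

Our counterexample is not invariant under reflections. For reflection invariant rates we expect a range larger than $K\ll n$, which we do not prove. The exact condition in dimension two also remains open.

Section \ref{sec model} contains the model and the theorems. Section \ref{sec approx} compares the particle system with the hydrodynamic equation, and Section \ref{sec limit} takes the sharp interface limit.

\subsection{Notation} Let $\T_n^d=\Z^d/n\Z^d$ and $\T^d=\R^d/\Z^d$, and let $\tau_x$ be the shift by $x$. The Bernoulli product measure of density $\rho$ is $\nu_\rho$, and $\nu=\nu_{1/2}$. For a local function $h$ we put $\tilde h(\rho)=E_{\nu_\rho}[h]$. The average of $\eta_y$ over $|y-x|_\infty\le r$ is denoted by $\eta^{(r)}_x$. The relation $a_n\ll b_n$ means $a_n/b_n\to0$.

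\section{Model and results}\label{sec model}

Let $d\ge2$ and $K=K_n$. The process $\eta(t)$ on $\{0,1\}^{\T_n^d}$ has generator $n^2L^{\rm ex}+KL^{\rm r}$, with
\[
L^{\rm ex}f(\eta)=\sum_{x}\sum_{i=1}^d a_i(\tau_x\eta)\big[f(\eta^{x,x+e_i})-f(\eta)\big],\qquad
L^{\rm r}f(\eta)=\sum_x c(\tau_x\eta)\big[f(\eta^x)-f(\eta)\big].
\]
Here $\eta^{x,y}$ is $\eta$ with $\eta_x$ and $\eta_y$ exchanged, and $\eta^x$ is $\eta$ with $\eta_x$ flipped. The rates $a_i>0$ and $c\ge0$ are local functions independent of $n$. We set $h_0=c(\eta)(1-2\eta_0)$ and $F=\tilde h_0$.

\begin{assumption}\label{ass rates}
{\rm (i)} The rate $a_i$ does not depend on $\eta_0,\eta_{e_i}$. There are local functions $h_1,\dots,h_d$ such that $a_i(\eta)(\eta_0-\eta_{e_i})=h_i-\tau_{e_i}h_i$, and $P:=\tilde h_i$ does not depend on $i$.

{\rm (ii)} $F$ has exactly three zeros $\rho_-<\rho_*<\rho_+$ in $[0,1]$, with $F'(\rho_\pm)<0<F'(\rho_*)$ and $\int_{\rho_-}^{\rho_+}FP'\,d\rho=0$.
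\end{assumption}

Under (i) one has $P'=\tilde a_i>0$ on $[0,1]$, see \cite[Part II, Section 2]{Spo}. An example is $a_i=1+\gamma(\eta_{-e_i}+\eta_{2e_i})$ with $\gamma>-1/2$, for which $P(\rho)=\rho+\gamma\rho^2$. Simple exclusion is the case $\gamma=0$.

Let $g_2(n)=\log n$, and $g_d(n)=1$ for $d\ge3$.

\begin{assumption}\label{ass K}
$1\ll K\ll n/g_d(n)$.
\end{assumption}

The initial interface is the zero set of a continuous function $\phi_0$ on $\T^d$.

\begin{assumption}\label{ass init}
For each $\gamma>0$ there is $\delta>0$ such that, with probability tending to one,
\[
\pm\big(\eta_x^{(n^{1/5})}(0)-\rho_*\big)\ge\delta\quad\text{for all $x$ with }\pm\phi_0(x/n)\ge\gamma .
\]
\end{assumption}

For instance, this holds with $\phi_0=\rho_0-\rho_*$ for the product measure with a continuous profile $\rho_0$.

Next we describe the limit. Put
\begin{equation}\label{lambda}
W(\rho)=-\int_{\rho_-}^\rho FP',\qquad
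\lambda=\frac{\int_{\rho_-}^{\rho_+}P'\sqrt W\,d\rho}{\int_{\rho_-}^{\rho_+}\sqrt W\,d\rho}.
\end{equation}
Let $\phi$ be the unique viscosity solution \cite{CGG,ES} of
\[
\partial_t\phi=\lambda|\nabla\phi|\,{\rm div}\big(\nabla\phi/|\nabla\phi|\big)\quad\text{on }(0,\infty)\times\T^d,\qquad \phi(0,\cdot)=\phi_0 .
\]
As long as the zero set of $\phi$ is smooth, its normal velocity is $\lambda$ times the sum of its principal curvatures. Finally, let
\[
m=n/\sqrt K .
\]

\begin{theorem}\label{thm main}
Under Assumptions \ref{ass rates}--\ref{ass init}, for every compact set $\mathcal C\subset\{(t,u):t>0,\ \pm\phi(t,u)>0\}$,
\[
\sup_{(t,x/n)\in\mathcal C}\big|\eta_x^{(m)}(t)-\rho_\pm\big|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

\begin{remark}
If $\{\phi(t,\cdot)=0\}$ has Lebesgue measure zero, it follows that the empirical measure at time $t>0$ converges to the profile $\rho_+\mathbf 1_{\{\phi>0\}}+\rho_-\mathbf 1_{\{\phi<0\}}$.
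\end{remark}

For an integer $R\ge0$, let $c^R=c+\mathbf 1\{\eta_{Re_1}\ne\eta_0\}$. Then $c^0=c$ and
\[
c^R(\eta)(1-2\eta_0)=h_0+\eta_{Re_1}-\eta_0 .
\]
Hence $c^R$ has the same $F$ as $c$, and it satisfies Assumption \ref{ass rates} whenever $c$ does.

\begin{theorem}\label{thm sharp}
Let $d\ge3$ and let Assumption \ref{ass rates} hold. There is an $R$ such that the process with flip rate $c^R$ has the following property. Suppose that $K/n\to\theta\in(0,\infty)$ and that Assumption \ref{ass init} holds with $\phi_0(u)=\cos2\pi u_1$, so that $\phi(t,\cdot)=\phi_0$ for all $t$. Then there is a compact set $\mathcal C\subset\{t>0,\ \phi<0\}$ with nonempty interior such that
\[
\sup_{(t,x/n)\in\mathcal C}\big|\eta^{(m)}_x(t)-\rho_+\big|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

\section{The approximation by the hydrodynamic equation}\label{sec approx}

This section is devoted to Proposition \ref{prop approx} below. The super-exponential estimate is proved in Subsection \ref{sub super}. It gives a rough approximation in Subsection \ref{sub energy}, which we sharpen by linearization in Subsection \ref{sub approx}.

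We treat both theorems together. From now on Assumption \ref{ass rates} holds, the flip rate is $c^R$ for a fixed $R\ge0$, $K\to\infty$ and $K=O(n)$. Constants do not depend on $R$, and $n$ is large depending on all fixed parameters. We put
\[
\beta=g_d(n)/m,\qquad v=R/m .
\]
In this section we use the time $s=Kt$, in which the generator is $\mathcal L=m^2L^{\rm ex}+L^{\rm r}$. The space variable $\xi=x/m$ lives on the torus $(\R/\sqrt K\Z)^d$. The $L^2$ product and norm on this torus are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. An event holds \emph{with high probability} (w.h.p.) if its probability is at least $1-n^{-10d}$ for every initial configuration.

For even $r$, let $B_r=\{-r/2,\dots,r/2-1\}^d$. Fix an even $r_0$ such that $h_0,\dots,h_d$ depend only on the sites of $B_{r_0}$. Choose $\ell=2^Jr_0\in[\sqrt m,2\sqrt m]$ with $J$ an integer. For a local function $h$, define
\[
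\bar h_s(\xi)=\ell^{-d}\sum_{y\in B_\ell}h\big(\tau_{\lfloor m\xi\rfloor+y}\,\eta(s)\big),
\]
and write $\bar\eta_s$ when $h=\eta_0$. For each integer $k\geq0$, let $(\rho^k_s)_{s\ge k}$ solve
\begin{equation}\label{pde}
\partial_s\rho=\Delta P(\rho)+F(\rho)+v\,\partial_1\rho,\qquad \rho_k^k=\bar\eta_k .
\end{equation}

\begin{proposition}\label{prop approx}
There is a constant $C_0$ such that the following holds with probability tending to one, uniformly in the initial configuration. For all $0\le k\le n^2$:

{\rm (i)} $\|\rho^{k+1}_{k+3}-\rho^k_{k+3}\|_\infty$ is at most $C_0\beta$ if $k\ge1$, and at most $C_0\sqrt\beta$ if $k=0$.

{\rm (ii)} $|\langle\bar\eta_s-\rho^k_s,\varphi\rangle|\le C_0\sqrt\beta\,\|\varphi\|_{H^1}$ for all $s\in[k,k+4]$ and all $\varphi$ supported in a cube of side $3$.
\end{proposition}

We use three classical facts on uniformly parabolic equations \cite{Fried,LSU}. They are local in space, so their constants do not depend on $K$.

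\begin{itemize}
\item[(P1)] For measurable data with values in $[0,1]$, equation \eqref{pde} has a unique weak solution with values in $[0,1]$, and the comparison principle holds. From time $1/2$ after its start, the solution is smooth and its derivatives are bounded independently of the data.
\item[(P2)] Let $\rho,\rho'$ be two such solutions, both started no later than $s-1$. The space derivatives of $\rho-\rho'$ of order at most two at $(s,\xi)$ are bounded by $C$ times the $L^2$ norm of $\rho-\rho'$ on $[s-\frac12,s]\times\{|\cdot-\xi|\le1\}$.
\item[(P3)] Let $\rho$ be such a solution, started no later than $k-1$. Let $\varphi_s$, $k\le s<k+3$, solve
\[
\partial_s\varphi+P'(\rho)\Delta\varphi+F'(\rho)\varphi-v\,\partial_1\varphi=0,\qquad\varphi_{k+3}=\delta_\xi .
\]
Then $\|\varphi_s\|_{L^1}\le C$. For $s\le k+2$, its space derivatives of order at most three are bounded by $Ce^{-2|\cdot-\xi|}$.
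\end{itemize}

Here (P2) is the interior estimate for the linear equation satisfied by $\rho-\rho'$, and (P3) follows from the Gaussian bounds on the fundamental solution. In both cases the coefficients are smooth by (P1).

\subsection{A super-exponential estimate}\label{sub super}
By Assumption \ref{ass rates},
\[
\mathcal L\eta_x=m^2\sum_{i=1}^d\big(\tau_{x+e_i}h_i+\tau_{x-e_i}h_i-2\tau_xh_i\big)+\tau_xh_0+\eta_{x+Re_1}-\eta_x .
\]
By Taylor's formula, $m^2$ times the second difference of a function $f$ with step $e_i/m$ equals $\partial_i^2(T_i*f)$, where $T_i$ is a probability measure on $[-\frac1m,\frac1m]e_i$. Similarly, $f(\cdot+ve_1)-f=v\partial_1f+\frac{v^2}2\partial_1^2(T*f)$ for a probability measure $T$. Hence
\begin{equation}\label{spde}
d\bar\eta=\Big[\Delta P(\bar\eta)+F(\bar\eta)+v\partial_1\bar\eta+E_0+\sum_{i=1}^d\partial_i^2E_i\Big]ds+dM,
\end{equation}
where $M$ is a martingale and
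\[
E_0=\bar h_0-F(\bar\eta),\qquad E_i=T_i*\bar h_i-P(\bar\eta)+\mathbf 1_{\{i=1\}}\tfrac{v^2}{2}\,T*\bar\eta .
\]

We first dispose of the martingale. A flip at $x$ changes $\bar\eta$ by $\pm\kappa_x$, where $\kappa_x$ is $\ell^{-d}$ times the indicator of a cube of side $\ell/m$. An exchange between $x$ and $x+e_i$ changes it by $\pm m^{-1}\partial_i\kappa_x'$, where $\kappa'_x$ is the average of $\kappa_x(\cdot-re_i/m)$ over $r\in[0,1]$. Both families of functions sum to one over $x$, and each function has integral $m^{-d}$ and squared $L^2$ norm at most $(\ell m)^{-d}$.

Let $\varphi_s$ be predictable with $\|\varphi_s\|_{H^1}\le1$. By Cauchy--Schwarz, $\int\langle\varphi,dM\rangle$ has predictable quadratic variation at most $Cm^{-d}$ on $[0,4]$, and jumps at most $C(\ell m)^{-d/2}$. Bernstein's inequality for martingales gives, w.h.p.,
\begin{equation}\label{mart}
\sup_{s\le4}\Big|\int_0^s\langle\varphi,dM\rangle\Big|\le C\big(m^{-d/2}\sqrt{\log n}+(\ell m)^{-d/2}\log n\big)\le C\beta .
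\end{equation}

\begin{lemma}[A super-exponential estimate]\label{lem super}
Let $0\le i\le d$ and let $Q$ be a cube of side $3$. Let $\varphi$ be a deterministic function supported in $[0,4]\times Q$, with $|\varphi|+|\nabla\varphi|\le1$. For every initial configuration, with probability at least $1-3e^{-m^d}$,
\[
\int_0^4\!\!\int_QE_i^2\,d\xi\,ds\le C\beta,\qquad\Big|\int_0^4\langle E_i,\varphi\rangle\,ds\Big|\le C\beta .
\]
\end{lemma}

The proof has the same two ingredients as in \cite{Zhao}: a Feynman--Kac bound and a main lemma. For a $\nu$-density $f$, a bond $b$ and a set $\Lambda$, define
\[
D_b(f)=E_\nu\Big[\big(\sqrt{f(\eta^b)}-\sqrt{f(\eta)}\,\big)^2\Big],\qquad\mathcal D_\Lambda(f)=\sum_{b\subset\Lambda}D_b(f).
\]
The bound below involves the volume $m^d$ of the box instead of the volume $n^d$ of the torus.

\begin{lemma}[A local Feynman--Kac bound]\label{lem FK}
There is $C_*\ge1$ with the following property. Let $\Lambda$ be a lattice cube of side at most $5m$, and let $W_s(\eta)$ be bounded and depend only on $s$ and the sites of $\Lambda$. Suppose that, for all $s$ and all $\nu$-densities $f$,
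\[
E_\nu[W_sf]\le C_*^{-1}\big(m^d+m^2\mathcal D_\Lambda(f)\big).
\]
Then $X=\int_0^4W_s(\eta(s))\,ds$ satisfies $\E[e^X]\le e^{5m^d}$ for every initial law.
\end{lemma}

\begin{proof}
By continuity we may assume that the initial law has full support. Let $\mathbb Q$ be the path measure with density $e^X/\E[e^X]$, and let $H$ be its relative entropy with respect to $\P$. Then $\log\E[e^X]=\E_{\mathbb Q}[X]-H$.

Let $\Lambda_0=\Lambda$, and let $\Lambda_{j+1}$ be the $\varrho$-neighborhood of $\Lambda_j$ in $\T_n^d$. We fix $\varrho$ so large that, if a bond meets $\Lambda_j$, then the bond and the sites on which its rate depends lie in $\Lambda_{j+1}$. Let $f_j=f_{j,s}$ be the $\nu$-density of the marginal of $\eta(s)$ on $\Lambda_j$ under $\mathbb Q$. It is positive and Lipschitz in $s$. By convexity, $D_b(f_j)$ is nondecreasing in $j$ once $b\subset\Lambda_j$. It suffices to prove
\begin{equation}\label{dirichlet}
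m^2\int_0^4\mathcal D_\Lambda(f_{0,s})\,ds\le C_*(m^d+H),
\end{equation}
since the hypothesis then gives $\E_{\mathbb Q}[X]\le5m^d+H$.

Put $\omega_j=\frac14(1-e^{-1/m})e^{-j/m}$ and $\Psi_s=\sum_{j\ge0}\omega_j\log f_{j,s}$. We have $\sum_j\omega_j=\frac14$, $\omega_j\le e^{-j/m}/(4m)$ and $\sum_j\omega_j|\Lambda_j|\le Cm^d$. Therefore
\[
0\le\E_{\mathbb Q}[\Psi_s(\eta(s))]\le Cm^d,\qquad\E_{\mathbb Q}[(\partial_s\Psi_s)(\eta(s))]=0 .
\]
The entropy inequality, applied to the exponential martingale associated with $\Psi$, gives
\begin{equation}\label{entropy}
-\int_0^4\E_{\mathbb Q}\big[e^{-\Psi_s}\mathcal Le^{\Psi_s}\big]\,ds\le H+Cm^d .
\end{equation}
Fix $s$. For a move $\eta\to\eta'$, write $\psi_j=f_j(\eta')/f_j(\eta)$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
e^{\Psi(\eta')-\Psi(\eta)}-1\le\sum_j\frac{\omega_j}{p_j}\big(\psi_j^{p_j}-1\big)\qquad\text{if }p_j>0\text{ and }\sum_j\frac{\omega_j}{p_j}\le1 .
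\end{equation}

For a flip at $x$, take $p_j=1$. Only the indices with $x\in\Lambda_j$ contribute, and $\E_{\mathbb Q}[\psi_j]=1$ for these. Since $c^R\le\|c\|_\infty+1$, all flips together contribute at most $C\sum_j\omega_j|\Lambda_j|\le Cm^d$ to $\E_{\mathbb Q}[e^{-\Psi}\mathcal Le^\Psi]$.

Now consider an exchange across $b$. Its rate is $m^2a_b$, and $a_b(\eta^b)=a_b(\eta)$. Let $j_b$ be the first index such that $\Lambda_{j_b}$ meets $b$, and set $\bar f=f_{j_b+1}$ and $D=D_b(\bar f)$. For $j<j_b$ we have $\psi_j=1$. For $j>j_b$ we take $p_j=1/2$, and reversibility gives
\[
2\,\E_{\mathbb Q}\big[a_b(\sqrt{\psi_j}-1)\big]=-E_\nu\Big[a_b\big(\sqrt{f_j(\eta^b)}-\sqrt{f_j(\eta)}\,\big)^2\Big]\le-D/C .
\]
For $j=j_b$ we take $p_j=1/m$, which is allowed in \eqref{amgm}. Let $z=\log\psi_{j_b}$, so that $z(\eta^b)=-z(\eta)$. Pairing $\eta$ with $\eta^b$, we get
\begin{align*}
m\,\E_{\mathbb Q}\big[a_b(e^{z/m}-1)\big]
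&=E_\nu\Big[a_b\mathbf 1_{\{z>0\}}\Big\{\big(\bar f(\eta)-\bar f(\eta^b)\big)m(1-e^{-z/m})+\bar f\,m(e^{z/m}+e^{-z/m}-2)\Big\}\Big]\\
&\le CE_\nu\Big[\mathbf 1_{\{z>0\}}\Big\{\sqrt{\bar f}\,\Big|\sqrt{\bar f(\eta^b)}-\sqrt{\bar f(\eta)}\Big|\,z+\frac1m\bar f z^2e^{z/m}\Big\}\Big]\le C\sqrt D+\frac Cm .
\end{align*}
In the last step we used $z^2e^{z/m}\le Ce^z$ for $z>0$, and $E_\nu[\bar fe^z]\le2$. The latter holds because an exchange either does nothing or flips both ends of $b$.

Since $\sum_{j>j_b}\omega_j=\frac14e^{-(j_b+1)/m}$, the bond $b$ contributes at most
\[
m^2e^{-j_b/m}\Big(\frac{C\sqrt D}m+\frac C{m^2}-\frac DC\Big)\le e^{-j_b/m}\Big(C'-\frac{m^2D}{C'}\Big).
\]
We have $\sum_be^{-j_b/m}\le Cm^d$. If $b\subset\Lambda$, then $j_b=0$ and $D\ge D_b(f_0)$. Summing over $b$ and using \eqref{entropy}, we obtain \eqref{dirichlet}.
\end{proof}

In \cite{JM,GJMM} the main lemma is centered at a given density. We need it centered at the empirical one. Fix $h\in\{h_0,\dots,h_d\}$, and split $B_\ell$ into disjoint cubes $y+B_{r_0}$, $y\in Y$. For a cube $B$ of side $r\geq r_0$, let $\eta^B$ be the density in $B$. Let $h^B$ be the $\nu$-conditional expectation, given $\eta^B$, of any translate of $h$ supported in $B$. Computing it on monomials gives
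\begin{equation}\label{ensembles}
h^B=\tilde h(\eta^B)+O(r^{-d}).
\end{equation}
Define $V=|Y|^{-1}\sum_{y\in Y}\tau_yh-h^{B_\ell}$.

\begin{proposition}[The main lemma]\label{prop main lemma}
For every $\nu$-density $f$, with $\mathfrak d=\ell^{-d}\mathcal D_{B_\ell}(f)$,
\[
\big|E_\nu[Vf]\big|\le C\big(g_d(n)\sqrt{\mathfrak d}+\ell^2\mathfrak d\big),\qquad E_\nu[V^2f]\le C\big(\ell^{-d}+\ell^2\mathfrak d\big).
\]
\end{proposition}

\begin{proof}
Let $B$ be a cube of side $r$. We use two facts about the uniform measures on configurations in $B$ with a given number of particles. Both hold uniformly in that number.

The first is the logarithmic Sobolev inequality \cite{LY}. It says that
\[
H_B:=E_\nu\Big[f\log\frac{f}{E_\nu[f\mid\eta^B,\,(\eta_x)_{x\notin B}]}\Big]\le Cr^2\mathcal D_B(f).
\]
The second is the bounded differences inequality for permutations \cite{McD}. If $Z$ is centered and changes by at most $Cr^{-d}$ under any transposition, then $E[\exp(r^dZ^2/C')]\le C'$.

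The second fact applies to $V$ in $B_\ell$. The entropy inequality then gives $E_\nu[V^2f]\le C\ell^{-d}(1+H_{B_\ell})$, which proves the second claim.

For the first claim, consider the dyadic subcubes $B$ of $B_\ell$, of side $r=2^jr_0$ with $0\le j\le J$. If $B=y+B_{r_0}$, put $Z_B=\tau_yh-h^B$. If $j\ge1$, put $Z_B=2^{-d}\sum_{B'}h^{B'}-h^B$, where $B'$ runs over the $2^d$ children of $B$. Then
\[
V=\sum_{j=0}^J\ (r/\ell)^d\!\!\sum_{B\text{ of side }r=2^jr_0}\!\!Z_B ,
\]
and each $Z_B$ is centered given $\eta^B$. For $j\geq1$, expand $\tilde h$ around $\eta^B$ in \eqref{ensembles}. The linear terms cancel, so
\[
|Z_B|\le C\sum_{B'}(\eta^{B'}-\eta^B)^2+Cr^{-d}.
\]
Thus $r^dZ_B$ has a uniformly bounded exponential moment given $\eta^B$, and this is also true for $j=0$. Hence $\log E_\nu[e^{\gamma r^dZ_B}\mid\eta^B]\le C\gamma^2$ for $|\gamma|\le\gamma_0$, with $\gamma_0>0$ fixed. The entropy inequality with $|\gamma|=\min\{\gamma_0,\sqrt{H_B}\}$ yields
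\[
\big|E_\nu[Z_Bf]\big|\le Cr^{-d}\big(\sqrt{H_B}+H_B\big).
\]
The average of $H_B$ over the cubes of side $r$ is at most $Cr^{d+2}\mathfrak d$. So level $j$ contributes at most $C(r^{1-d/2}\sqrt{\mathfrak d}+r^2\mathfrak d)$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem super}]
Take $h=h_i$, and regard $V$ as the function $\xi\mapsto\tau_{\lfloor m\xi\rfloor}V$. Since $B_\ell=Y+B_{r_0}$, \eqref{ensembles} gives
\[
E_i=\pi*V+\big(\pi*\tilde h(\bar\eta)-\tilde h(\bar\eta)\big)+O(\ell^{-d}+v^2),
\]
where $\pi$ is a probability measure supported in a ball of radius $C/m$. The last term is at most $C/m$. The middle term is at most $C/\ell$ pointwise, so its square is at most $C/m$. Moving the convolution onto $\varphi$, we see that its integral against $\varphi$ is also at most $C/m$.

It remains to bound the time integrals of
\[
\sum_x(\tau_xV)^2\qquad\text{and}\qquad\pm\sum_x\varphi_x(s)\,\tau_xV
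\]
by $Cm^d\beta$. Here $|\varphi_x(s)|\le1$ is deterministic, and $x$ runs over a lattice cube of side at most $4m$. Let $G$ be one of these three functions. It depends only on a cube $\Lambda$ of side at most $5m$, and $\sum_x\ell^{-d}\mathcal D_{x+B_\ell}(f)\le\mathcal D_\Lambda(f)$. By Proposition \ref{prop main lemma}, Cauchy--Schwarz and $\sqrt m\le\ell\le2\sqrt m$,
\[
E_\nu[Gf]\le C\Big(m^d\ell^{-d}+g_d(n)\sqrt{m^d\mathcal D_\Lambda(f)}+\ell^2\mathcal D_\Lambda(f)\Big)\le C'\beta\big(m^d+m^2\mathcal D_\Lambda(f)\big).
\]
Apply Lemma \ref{lem FK} to $W=G/(C'C_*\beta)$. By Markov's inequality, $\int_0^4G\,ds>6C'C_*m^d\beta$ has probability at most $e^{-m^d}$.
\end{proof}

\subsection{An energy estimate}\label{sub energy}
For a point $\xi_0$, let $w$ be the periodization of $\exp(-\sqrt{1+|\xi-\xi_0|^2})$. Then
\[
w\ge C^{-1}e^{-|\xi-\xi_0|},\qquad\|w\|\le C,\qquad|\nabla w|+|\nabla^2w|\le Cw .
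\]
Write $\|f\|_{-1}^2=\langle f,(1-\Delta)^{-1}f\rangle$.

\begin{lemma}\label{lem energy}
Let $\zeta=\bar\eta-\rho^0$. For each $\xi_0$, with probability at least $1-Cn^{-10d}$ and for every initial configuration,
\[
\sup_{s\le4}\|w\zeta_s\|_{-1}^2+\int_0^4\|w\zeta_s\|^2ds\le C\beta .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E=\|w\zeta\|_{-1}^2$ and $\psi=(1-\Delta)^{-1}(w\zeta)$. Then $\mathcal E(0)=0$, $\|\psi\|_{H^1}^2=\mathcal E\le C$ and $\|\psi\|_{H^2}\le C\|w\zeta\|$. We have
\[
d\mathcal E=2\langle w\psi,d\zeta\rangle+dS,
\]
where $S$ is the sum of $\|w(\bar\eta_s-\bar\eta_{s-})\|_{-1}^2$ over the jump times.

A flip at $x$ adds at most $Cw(x/m)^2(\ell m)^{-d}$ to $S$. An exchange near $x$ adds at most $m^{-2}$ times this amount. The compensator of $S$ on $[0,4]$ is therefore at most $C\ell^{-d}$, and Bernstein's inequality gives $S(4)\le C\beta$ w.h.p. By \eqref{mart}, the martingale $\int\langle w\psi,dM\rangle$ is also bounded by $C\beta$ w.h.p.

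We turn to the drift in \eqref{spde}. Since $\Delta\psi=\psi-w\zeta$ and $P'$ is bounded above and below,
\begin{align*}
\big\langle w\psi,\Delta(P(\bar\eta)-P(\rho^0))\big\rangle
&=\big\langle-w^2\zeta+w\psi+2\nabla w\cdot\nabla\psi+\psi\Delta w,\ P(\bar\eta)-P(\rho^0)\big\rangle\\
&\le-C^{-1}\|w\zeta\|^2+C\sqrt{\mathcal E}\,\|w\zeta\| .
\end{align*}
The terms $F(\bar\eta)-F(\rho^0)$ and $v\partial_1\zeta$ contribute at most $C\sqrt{\mathcal E}\|w\zeta\|$. After integration by parts, the errors $E_i$ contribute at most $C\|w\zeta\|\sum_i\|wE_i\|$. Lemma \ref{lem super}, applied to a covering of the torus by cubes, gives $\int_0^4\|wE_i\|^2ds\le C\beta$ w.h.p. By Young's inequality,
\[
\mathcal E(s)+C^{-1}\int_0^s\|w\zeta\|^2\le C\int_0^s\mathcal E+C\beta,\qquad s\le4 .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop approx}}\label{sub approx}
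We use the Markov property and a union bound. With probability tending to one, the estimate of Lemma \ref{lem energy} holds for $\bar\eta-\rho^k$ on $[k,k+4]$, for all $k\le n^2+1$ and all $\xi_0$ in the grid $m^{-1}\Z^d$. This gives (ii), because $|\langle\zeta,\varphi\rangle|\le\|w\zeta\|_{-1}\|\varphi/w\|_{H^1}$ and we may choose $\xi_0$ in the cube. By the triangle inequality and (P2), it also gives (i) for $k=0$.

Let $k\ge1$ and let $\xi$ be a grid point. Put $\rho=\rho^{k-1}$, let $\varphi$ be as in (P3), and center $w$ at $\xi$. Both $\rho$ and $\varphi$ are determined by $\eta(k-1)$. For a function $\rho'$, define the quadratic remainder
\[
\mathcal Q(\rho')=\Delta\big[P(\rho')-P(\rho)-P'(\rho)(\rho'-\rho)\big]+F(\rho')-F(\rho)-F'(\rho)(\rho'-\rho).
\]
The equation for $\varphi$ is the adjoint of the linearization of \eqref{pde} at $\rho$. Hence, for $j\in\{k,k+1\}$,
\begin{equation}\label{dual1}
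\rho^j_{k+3}(\xi)-\rho_{k+3}(\xi)=\langle\bar\eta_j-\rho_j,\varphi_j\rangle+\int_j^{k+3}\langle\mathcal Q(\rho^j),\varphi\rangle\,ds .
\end{equation}
In the same way, \eqref{spde} gives
\begin{equation}\label{dual2}
\langle\bar\eta-\rho,\varphi\rangle\Big|_{s=k}^{s=k+1}=\int_k^{k+1}\Big[\langle\mathcal Q(\bar\eta)+E_0,\varphi\rangle+\sum_{i=1}^d\langle E_i,\partial_i^2\varphi\rangle\Big]ds+\int_k^{k+1}\langle\varphi,dM\rangle .
\end{equation}
We claim that every integral in \eqref{dual1} and \eqref{dual2} is at most $C\beta$ in absolute value.

For $s\le k+2$, (P3) gives $|\langle\mathcal Q(\rho'),\varphi\rangle|\le C\|w(\rho'-\rho)\|^2$. For $\rho'=\bar\eta$ or $\rho'=\rho^j$, the time integral of the right-hand side is at most $C\beta$, by Lemma \ref{lem energy} and the triangle inequality.

For $s\in[k+2,k+3]$, the same $L^2$ bounds and (P2) give $\|\rho^j_s-\rho_s\|_{C^2}\le C\sqrt\beta$. So $|\mathcal Q(\rho^j)|\le C\beta$ pointwise, and we use $\|\varphi_s\|_{L^1}\le C$.

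For the terms containing $E_i$, condition on the past up to time $k$. Split $\varphi$ by a smooth partition of unity into pieces supported in cubes of side $3$. By (P3), the $C^3$ norms of the pieces have a bounded sum. Lemma \ref{lem super} then bounds these terms by $C\beta$ w.h.p. The martingale is bounded by \eqref{mart}. This proves the claim, simultaneously for all $k$ and $\xi$ by a union bound.

Subtracting the two identities \eqref{dual1} and using \eqref{dual2}, we get $|\rho^{k+1}_{k+3}(\xi)-\rho^k_{k+3}(\xi)|\le C\beta$ at all grid points. Both functions are Lipschitz by (P1), and the grid has mesh $1/m\le\beta$. This proves (i). \qed

\section{The sharp interface limit}\label{sec limit}

The rest of the argument is deterministic. In Subsection \ref{sub prop} we state how the phase $\rho_+$ spreads. We deduce both theorems in Subsection \ref{sub thm}, and construct the barriers in Subsection \ref{sub barrier}.

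\subsection{Propagation of a phase}\label{sub prop}
Let Assumption \ref{ass init} hold. By a diagonal argument in $\gamma$, there are events of probability tending to one such that every sequence of trajectories chosen from them has two properties. It satisfies Proposition \ref{prop approx}, and for each $\gamma$ it satisfies the inequalities of Assumption \ref{ass init} for large $n$. It is enough to prove the convergence along every such sequence, and we fix one.

We return to macroscopic variables, in a frame which removes the drift from \eqref{pde}. For $u\in\T^d$, $k\ge1$ and $Kt\in[k+2,k+3)$, set
\[
U_n(t,u)=\rho^k_{Kt}\big(\sqrt K\,u-vKt\,e_1\big).
\]
This defines $U_n$ for $3\le Kt\le n^2$, an interval whose right end tends to infinity in the variable $t$. In Proposition \ref{prop approx}(ii), take for $\varphi$ a smooth approximation of the indicator of a cube of side $2$. We obtain the following transfer principle. If $U_n\to\rho_\pm$ locally uniformly on an open set $G\subset\{t>0\}$, then
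\begin{equation}\label{transfer}
\eta_x^{(m)}(t)\to\rho_\pm\quad\text{uniformly for }\Big(t,\ \frac xn+\frac{RK}n\,t\,e_1\Big)\text{ in compact subsets of }G .
\end{equation}

Let $O$ be the set of points of $[0,\infty)\times\T^d$ which have a relative neighborhood on which, for some $\delta>0$ and all large $n$, we have $U_n\ge\rho_*+\delta$ wherever $U_n$ is defined. The set $O$ is relatively open, and $O_t$ denotes its section at time $t$. Put
\[
\theta=\limsup_{n\to\infty}Kg_d(n)/n ,
\]
and assume that $\theta<\infty$.

\begin{proposition}\label{prop propagation}
There is a constant $A$, independent of $R$ and $\theta$, such that the following holds.

{\rm (i)} $U_n\to\rho_+$ locally uniformly on $O\cap\{t>0\}$.

{\rm (ii)} Let $\vartheta$ be continuous on $[t_0,t_1]\times\T^d$. Near $\{\vartheta=0\}$, suppose that it is smooth and satisfies
\[
|\nabla\vartheta|=1,\qquad\partial_t\vartheta-\lambda\Delta\vartheta<-A\theta .
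\]
Suppose also that $\{\vartheta(t_0,\cdot)\ge0\}$ is contained in $O_{t_0}$, or that $t_0=0$ and this set is contained in $\{\phi_0>0\}$. Then $O$ contains every $(t,u)$ with $t_0\le t<t_1$ and $\vartheta(t,u)>0$.
\end{proposition}

\subsection{Proof of the theorems}\label{sub thm}
We recall Ilmanen's characterization of the level set flow \cite{Ilm0}, \cite[Section 10]{Ilm}. Let $Z\subset[0,\infty)\times\T^d$ be closed, with $Z_0\subset\{\phi_0\le0\}$. Consider smooth families $(\Gamma_t)_{t_0\le t\le t_1}$ of compact embedded hypersurfaces which move with $\lambda$ times their mean curvature. Suppose that, for each such family, $\Gamma_{t_0}\cap Z_{t_0}=\emptyset$ implies $\Gamma_t\cap Z_t=\emptyset$ for all $t\in[t_0,t_1]$. Then $Z\subset\{\phi\le0\}$.

\begin{proof}[Proof of Theorem \ref{thm main}]
Here $R=0$ and $\theta=0$. Let $Z$ be the complement of $O$.

If $\phi_0(u_0)>0$, apply Proposition \ref{prop propagation}(ii) on a short time interval to $\vartheta=r-\Lambda t-|u-u_0|$, with $r$ small and $\Lambda>2\lambda d/r$. This gives $u_0\in O_0$. Hence $Z_0\subset\{\phi_0\le0\}$.

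Let $(\Gamma_t)$ be a smooth flow with $\Gamma_{t_0}\subset O_{t_0}$, and continue it slightly beyond $t_1$. In a tubular neighborhood of $\Gamma_t$, the local signed distance $\mathsf d$ satisfies $|\partial_t\mathsf d-\lambda\Delta\mathsf d|\le L|\mathsf d|$ for some constant $L$. Take
\[
\vartheta(t,u)=re^{-(L+1)(t-t_0)}-{\rm dist}(u,\Gamma_t).
\]
For small $r$ we have $\{\vartheta(t_0,\cdot)\ge0\}\subset O_{t_0}$, and on $\{\vartheta=0\}$,
\[
\partial_t\vartheta-\lambda\Delta\vartheta\le-re^{-(L+1)(t-t_0)}<0 .
\]
Proposition \ref{prop propagation}(ii) gives $\Gamma_t\subset O_t$ for all $t\le t_1$.

By Ilmanen's theorem, $\{\phi>0\}\subset O$. Proposition \ref{prop propagation}(i) and \eqref{transfer} now prove the statement for $\rho_+$. The statement for $\rho_-$ follows by exchanging particles and holes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Since $A$ does not depend on $R$, we may fix $R>A$. Choose $a\in(A\theta,R\theta)$, then $t_1>0$ with $R\theta t_1<1/16$, and then $r\in(1/8,1/4)$ with $1/4-r<(R\theta-a)t_1/2$. Apply Proposition \ref{prop propagation} to $\vartheta=r-at-|u_1|$ on $[0,t_1]$, where $u_1\in[-1/2,1/2)$. By \eqref{transfer}, $\eta^{(m)}_x(t)\to\rho_+$ locally uniformly for $(t,x/n)$ in
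\[
\big\{(t,u):\ 0<t<t_1,\ |u_1+R\theta t|<r-at\big\}.
\]
This open set contains the points with $t=t_1/2$ and $u_1=-1/4$. It therefore meets $\{\phi<0\}$ in a nonempty open set, in which we choose $\mathcal C$.
\end{proof}

\subsection{Proof of Proposition \ref{prop propagation}}\label{sub barrier}
Modify $P$ and $F$ outside a small neighborhood of $[0,1]$ so that $P'$, $1/P'$, $P''$ and $F'$ are bounded, and $F$ has no further zeros. Put
\[
\eps=K^{-1/2},\quad B=(P^{-1})',\quad\bar F=F\circ P^{-1},\quad p_\pm=P(\rho_\pm),\quad p_*=P(\rho_*),
\]
and
\[
\mathcal N(p)=\eps^2\big(B(p)\,\partial_tp-\Delta p\big)-\bar F(p).
\]
Between the times $k/K$ we have $\mathcal N(P(U_n))=0$. Define
\[
p=P\big(U_n-C_0\beta\,(Kt-\lfloor Kt\rfloor)\big).
\]
By Proposition \ref{prop approx}(i), all jumps of $p$ are upward. Between the jumps, (P1) gives $\mathcal N(p)\ge-C_1\beta$ for a constant $C_1$. Since $\beta=\eps Kg_d(n)/n$, for any fixed $\alpha>C_1\theta$ and large $n$ we have
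\[
\mathcal N(p)\ge-\alpha\eps .
\]
Consequently, a smooth function $\underline p$ with $\mathcal N(\underline p)\le-\alpha\eps$ lies below $p$ on a space-time cylinder if it does so on the parabolic boundary.

\medskip
\noindent\emph{Step 1: generation of the phase.} Consider the ordinary differential equation
\begin{equation}\label{ode}
\eps^2B(\pi)\pi'=\bar F(\pi)-\alpha\eps .
\end{equation}
Its stable equilibria are $p_\pm+O(\alpha\eps)$, and they attract at a rate of order $K$. So there are constants $C_2,C_3$ with the following property, where $\tau=C_2K^{-1}\log K$. For fixed $\delta>0$ and large $n$, a solution started from $p_*+\delta<p_+$ increases, and exceeds $p_+-C_3\alpha\eps$ after time $\tau$. A solution started from a fixed value below $p_*$ exceeds $p_--C_3\alpha\eps$ from time $\tau$ on. Comparing $p$ with the latter gives
\begin{equation}\label{floor}
p\ge p_--C_3\alpha\eps\qquad\text{for }t\ge3/K+\tau .
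\end{equation}
The symmetric argument, with the opposite sign in the definition of $p$, gives $\limsup_n U_n\le\rho_+$ locally uniformly on $\{t>0\}$.

Suppose now that $p(t',\cdot)\ge p_*+\delta$ on $\{|u-u_0|\le2r\}$, for fixed small $r$ and $\delta$. The time $t'$ may depend on $n$. Let $\pi$ solve \eqref{ode} with $\pi(t')=p_*+\delta$, and put
\[
\Xi=\Lambda\exp\Big\{\Lambda K(t-t')+\sqrt{1+K|u-u_0|^2}-2r\sqrt K\Big\}.
\]
We have $\eps^2\partial_t\Xi=\Lambda\Xi$ and $\eps^2|\Delta\Xi|\le C\Xi$. Since $B$ and $\bar F$ are Lipschitz,
\[
\mathcal N(\pi-\Xi)\le-\alpha\eps+\big(C-\Lambda\inf B\big)\Xi\le-\alpha\eps
\]
for a large constant $\Lambda$. For such $\Lambda$ we also have $\pi-\Xi\le p$ on the parabolic boundary of $[t',t'+\tau]\times\{|u-u_0|\le2r\}$. Moreover, $\Xi\le K^Ce^{-r\sqrt K}$ when $|u-u_0|\le r$ and $t\le t'+\tau$. Therefore, for $|u-u_0|\le r$,
\begin{equation}\label{generation}
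p\ge p_*+\delta/2\ \text{ on }[t',t'+\tau],\qquad p(t'+\tau,u)\ge p_+-2C_3\alpha\eps .
\end{equation}
Part (i) follows by taking $t'=t-\tau$.

The same barrier connects the initial configuration with $U_n$. Since $\ell\gg n^{1/5}$, Assumption \ref{ass init} shows that on each compact subset of $\{\phi_0>0\}$, in macroscopic variables, $\bar\eta_0$ exceeds $\rho_*$ by a fixed amount. The barrier, applied to the exact solution $\rho^0$, preserves this property up to time $3/K$. By Proposition \ref{prop approx}(i) with $k=0$, the property passes to $U_n(3/K,\cdot)$.

\medskip
\noindent\emph{Step 2: the barrier for (ii).} By Assumption \ref{ass rates}(ii), there is an increasing function $q$ with $q''+\bar F(q)=0$ and $q(\pm\infty)=p_\pm$. It satisfies $q'=\sqrt{2W(P^{-1}(q))}$, so \eqref{lambda} reads
\[
\lambda=\frac{\int(q')^2\,dz}{\int B(q)(q')^2\,dz}.
\]
This is the solvability condition for
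\[
q_1''+\bar F'(q)q_1=\big(B(q)-1/\lambda\big)q' .
\]
Hence this equation has a solution $q_1$ which decays exponentially, together with its derivatives.

Since $q'>0$ and $\bar F'(p_\pm)<0$, there are $A_0,\mu>0$ such that
\begin{equation}\label{coercive}
A_0q'/\lambda-\bar F'(q)\ge\mu\quad\text{on }\R .
\end{equation}
Set $\sigma_0=\max\{2/\mu,\,3C_3\}$ and $A=A_0\sigma_0C_1$. By compactness, we can choose $\alpha>C_1\theta$ and $r>0$ such that, on $\{|\vartheta|\le2r\}$, the function $\vartheta$ is smooth, $|\nabla\vartheta|=1$, and
\[
\partial_t\vartheta-\lambda\Delta\vartheta\le-A_0\sigma,\qquad\text{where }\sigma=\sigma_0\alpha .
\]
Let $\chi$ be a smooth cutoff which equals one on $[-r,r]$ and is supported in $(-2r,2r)$. Define
\[
\underline p=\chi(\vartheta)\big[q(\vartheta/\eps)+\eps\,\partial_t\vartheta\;q_1(\vartheta/\eps)\big]+\big(1-\chi(\vartheta)\big)p_{{\rm sgn}\,\vartheta}-\sigma\eps .
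\]
On $\{|\vartheta|\le r\}$, Taylor's formula and the equations for $q$ and $q_1$ give
\begin{align*}
\mathcal N(\underline p)&=\eps\Big[\partial_t\vartheta\,\big(B(q)q'-q_1''-\bar F'(q)q_1\big)-q'\Delta\vartheta+\sigma\bar F'(q)\Big]+O(\eps^2)\\
&=\eps\Big[\frac{q'}\lambda\big(\partial_t\vartheta-\lambda\Delta\vartheta\big)+\sigma\bar F'(q)\Big]+O(\eps^2).
\end{align*}
On $\{|\vartheta|\ge r\}$, exponential decay gives $\mathcal N(\underline p)=\eps\sigma\bar F'(p_\pm)+O(\eps^2)$. By \eqref{coercive}, in both regions and for large $n$,
\[
\mathcal N(\underline p)\le-\mu\sigma\eps+O(\eps^2)\le-\alpha\eps .
\]

\medskip
\noindent\emph{Step 3: comparison.} Let $t'=\max\{t_0,3/K\}$. By the hypothesis of (ii) and the end of Step 1, $p(t',\cdot)$ exceeds $p_*$ by a fixed amount on a neighborhood of $\{\vartheta(t_0,\cdot)\ge0\}$. So \eqref{generation} holds on a smaller open neighborhood $\mathcal V$ of this set.

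We compare $\underline p$ and $p$ at time $t'+\tau$. Since $q<p_+$ and $q_1(\pm\infty)=0$, we have $\underline p\le p_+-\sigma\eps+o(\eps)$ everywhere. As $\sigma\ge3C_3\alpha$, \eqref{generation} gives $\underline p\le p$ on $\mathcal V$. Outside $\mathcal V$, the function $\vartheta(t'+\tau,\cdot)$ is bounded above by a negative constant. There $\underline p=p_--\sigma\eps+o(\eps)\le p$ by \eqref{floor}.

The comparison principle yields $\underline p\le p$ on $[t'+\tau,t_1]\times\T^d$. Finally, $\underline p\to p_+$ locally uniformly on $\{\vartheta>0\}$, and the interval $[t',t'+\tau]$ is covered by the first bound in \eqref{generation}. Hence $O$ contains $\{\vartheta>0,\ t_0\le t<t_1\}$, which proves (ii). \qed

\end{document}
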